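\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\arabic*)},itemsep=1pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\nb}{\mathfrak{nb}}
\newcommand{\onb}{\overline{\mathfrak{nb}}}
\newcommand{\pa}{\mathfrak{pa}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\title{Neutrality and graph Dirichlet laws on arbitrary graphs:\\ a necessary and sufficient criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a connected decomposable graph, the graph Dirichlet and graph inverted Dirichlet laws are known to be characterized by independence of the factorizing coordinates of all moral DAGs. We remove decomposability and determine exactly how much independence is needed. We attach a neutrality condition to every sequence of distinct vertices of a connected graph. A family of such conditions characterizes either class of laws if and only if the sequences are perfect and an associated digraph is strongly connected. Neither densities nor moments are assumed. In particular, one condition per vertex suffices on every connected graph.

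For an arbitrary family of moral DAGs we find all laws with independent coordinates, including the degenerate ones. Such a family forces a Dirichlet-type prior precisely when the union of its DAGs is strongly connected.
\end{abstract}

\section{Introduction}

Danielewska, Ko{\l}odziejek, Weso{\l}owski and Zeng \cite{DKWZ} associated with a decomposable graph $G=(V,E)$ two classes of priors, the $G$-Dirichlet and the $G$-inverted Dirichlet laws. They are conjugate to the graph negative multinomial and graph multinomial models. Every moral DAG with skeleton $G$ provides coordinates in which these priors are products of beta laws. The main characterization in \cite{DKWZ}, Theorem 7.1, is a converse: if $G$ is connected and the coordinates of a non-constant random vector are independent for \emph{every} moral DAG, then its law belongs to the respective class. Gyotoku, Sasada and Weso{\l}owski \cite{GSW} recently showed that on a tree it is enough to use the DAGs rooted at leaves.

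This leaves two questions. Which families of DAGs are enough? And is there a characterization when $G$ is not decomposable, so that no moral DAG exists? The second question matters because the graph multinomial model with one trial is the hard-core model, which is Markov on every graph \cite{DK}. We answer both with one theorem. Our results are as follows.

\begin{enumerate}
\item Both priors make sense on any graph, and every sequence of distinct vertices defines coordinates. Under either prior these are independent if and only if the sequence is \emph{perfect} (Theorem \ref{thm:direct}). The perfect sequences that exhaust $V$ are the topological orderings of moral DAGs.
\item On any connected graph, a family of sequences characterizes either class if and only if its members are perfect and the family is \emph{irreducible} (Theorem \ref{thm:main}).
\item One-term sequences give a characterization by $|V|$ independence conditions on every connected graph, none of which can be omitted (Corollary \ref{cor:vertex}).
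\item For any family of moral DAGs we list all laws with independent coordinates. They are products over the strongly connected components of the union of the DAGs (Theorem \ref{thm:dag}).
\end{enumerate}

Section \ref{sec:def} introduces sequences, polynomials and coordinates. Section \ref{sec:laws} treats the two laws on a general graph. Section \ref{sec:char} reviews earlier characterizations and states ours. The proofs are postponed to Section \ref{sec:proofs}.

\section{Definitions and notations}\label{sec:def}

\subsection{Graph theoretic notions}

Let $G=(V,E)$ be a finite simple graph and let $G_A$ be the subgraph induced by $A\subset V$. We write $\nb(v)$ for the set of neighbors of $v$, and put $\onb(v)=\nb(v)\cup\{v\}$, $A-v=A\setminus\{v\}$, $A+v=A\cup\{v\}$. By $\partial A$ we denote the set of vertices outside $A$ with a neighbor in $A$. A DAG is \emph{moral} if the parents of each vertex form a clique.

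A \emph{sequence} $\sigma$ is a non-empty ordered list of distinct vertices. Its first term is its \emph{root}, and $R=R_\sigma=V\setminus\sigma$. For $v\in\sigma$, let $T_v=T_v^\sigma$ be the connected component of $v$ after deleting the vertices that precede $v$. The \emph{parents} $\pa(v)$ and \emph{children} $\ch(v)$ are the neighbors of $v$ that come, respectively, before and after $v$ in $\sigma$. A vertex $s\in\sigma-v$ is an \emph{ancestor} of $v$ if $v\in T_s$; then $T_v\subset T_s$.

\begin{Definition}
\begin{enumerate}
\item A sequence $\sigma$ is perfect if $\partial T_v\subset\nb(v)$, equivalently $\partial T_v=\pa(v)$, for all $v\in\sigma$.
\item Let $\Sigma$ be a non-empty family of sequences. A set $W\subset V$ is closed if $T_v^\sigma\subset W$ whenever $\sigma\in\Sigma$ and $v\in\sigma\cap W$. The family is irreducible if only $\emptyset$ and $V$ are closed.
\end{enumerate}
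\end{Definition}

Thus $\Sigma$ is irreducible when the digraph with arcs from $v$ to all vertices of $T_v^\sigma$, for $v\in\sigma\in\Sigma$, is strongly connected. Every ordering of a clique is perfect, so perfect sequences exist in every graph.

\begin{Lemma}\label{lem:graph}
\begin{enumerate}
\item In a perfect sequence each $\pa(v)$ is a clique, and $v$ is reached from any of its ancestors by steps from parent to child.
\item The restriction of a perfect sequence to an induced subgraph is perfect in that subgraph. The subsequence formed by a vertex and its ancestors is perfect in $G$ and has the same sets $T_v$.
\item An ordering of $V$ is perfect if and only if it is a topological ordering of a moral DAG with skeleton $G$. Then $T_v$ consists of $v$ and its descendants. Hence a family of moral DAGs is irreducible if and only if its union is strongly connected.
\item The strongly connected components of a union of moral DAGs with skeleton $G$ are the connected components of the graph of edges that occur with both orientations.
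\end{enumerate}
\end{Lemma}

We identify a moral DAG with any of its topological orderings.

\subsection{Graph polynomials}

To treat both priors together, fix $\e\in\{-1,1\}$ and put
\[
P_A(x)=\sum_{I\subset A\text{ independent}}\ \prod_{i\in I}(\e x_i),\qquad
\Omega_A=\{x\in(0,\infty)^A: P_B(x)>0\text{ for all }B\subset A\},
\]
$\Omega=\Omega_V$ and $J=\{u>0:1+\e u>0\}$. In the notation of \cite{DKWZ}, $\e=-1$ gives $P_A=\Delta_A$ and $\Omega=M_G$, while $\e=1$ gives $P_A=\delta_A$ and $\Omega=(0,\infty)^V$. For $v\in A$ let
\[
u_{v,A}=x_v\frac{P_{A\setminus\onb(v)}}{P_{A-v}},\qquad\text{so that}\qquad P_A=P_{A-v}\,(1+\e u_{v,A}).
\]
Since $P_A$ is multiplicative over the components of $G_A$, the function $u_{v,A}$ is unchanged if $A$ is replaced by the component of $v$. The monotonicity in the next lemma goes back to Shearer \cite{Sh}; see also \cite{SS}.

\begin{Lemma}\label{lem:mono}
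\begin{enumerate}
\item Let $\e=-1$, $v\in B\subset A$, $x_{A-v}\in\Omega_{A-v}$ and $x_v>0$. Then $u_{v,B}\le u_{v,A}$, strictly unless $B$ contains the component of $v$ in $G_A$.
\item For both signs, $x\mapsto(u_{v,A},x_{A-v})$ is a diffeomorphism of $\Omega_A$ onto $J\times\Omega_{A-v}$. In particular, $\Omega$ is stable under decreasing coordinates within $(0,\infty)$.
\end{enumerate}
\end{Lemma}

The \emph{coordinates} of a sequence $\sigma$ are $u_v=u_v^\sigma=u_{v,T_v}$, $v\in\sigma$. For a moral DAG they are the factorizing coordinates $u^{\cG}$ (if $\e=-1$) and $w^{\cG}$ (if $\e=1$) of \cite{DKWZ}. Iterating Lemma \ref{lem:mono}, we see that $x\mapsto((u_v)_{v\in\sigma},x_R)$ is a diffeomorphism of $\Omega$ onto $J^\sigma\times\Omega_R$, and that
\begin{equation}\label{eq:P}
P_V=P_R\prod_{v\in\sigma}(1+\e u_v).
\end{equation}
We also use the functions
\[
p_v=\frac{u_v}{1+\e u_v},\qquad \rho_v=\frac{P_R}{P_{R\setminus\nb(v)}},\qquad
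m_v=\frac{u_{v,V}}{1+\e u_{v,V}}=\frac{x_vP_{V\setminus\onb(v)}}{P_V}.
\]
Note that $m_v$ is defined for all $v\in V$ and does not depend on $\sigma$. The next lemma extends formulas of \cite[Section 2.3]{DKWZ}.

\begin{Lemma}\label{lem:coord}
If $\sigma$ is perfect and $v\in\sigma$, then
\begin{align}
x_v&=u_v\,\rho_v(x_R)\prod_{c\in\ch(v)}(1+\e u_c),\label{eq:x}\\
m_v&=p_v\Big(1-\e\sum_{s\in\pa(v)}m_s\Big).\label{eq:m}
\end{align}
\end{Lemma}

\section{Graph Dirichlet and graph inverted Dirichlet laws}\label{sec:laws}

From now on $G$ is connected and $|V|\ge2$. It need not be decomposable.

\begin{Definition}
We denote by $\mathrm D_G(\alpha,\gamma)$ the law with density proportional to $x^{\alpha-1}P_V(x)^\gamma$ on $\Omega$, whenever this function is integrable. Here $x^{\alpha-1}=\prod_vx_v^{\alpha_v-1}$. For $\e=-1$ and $\gamma=\beta-1$ it is the $G$-Dirichlet law $\operatorname{Dir}_G(\alpha,\beta)$. For $\e=1$ and $\gamma=-\beta$ it is the $G$-inverted Dirichlet law $\operatorname{IDir}_G(\alpha,\beta)$. We write $\mathrm b(a,\gamma)$ for the law with density proportional to $u^{a-1}(1+\e u)^\gamma$ on $J$.
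\end{Definition}

On decomposable graphs these are the laws of \cite{DKWZ}. On any graph, $\operatorname{IDir}_G$ is the Diaconis--Ylvisaker conjugate prior \cite{DY} of the hard-core model.

\begin{Proposition}\label{prop:int}
The law $\operatorname{Dir}_G(\alpha,\beta)$ exists if and only if $\beta>0$ and all $\alpha_v>0$. The law $\operatorname{IDir}_G(\alpha,\beta)$ exists if and only if $\beta>0$ and $\alpha/\beta$ is an interior point of the convex hull of the indicator vectors of independent sets.
\end{Proposition}

\begin{Definition}
An $\Omega$-valued random vector $X$ is $\sigma$-neutral if the variables $u_v^\sigma(X)$, $v\in\sigma$, and the vector $X_R$ are mutually independent. It is $\Sigma$-neutral if it is $\sigma$-neutral for all $\sigma\in\Sigma$. It has non-degenerate coordinates if no $u_v^\sigma(X)$, $v\in\sigma\in\Sigma$, is a.s.\ constant.
\end{Definition}

\begin{Theorem}\label{thm:direct}
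A vector $X\sim\mathrm D_G(\alpha,\gamma)$ is $\sigma$-neutral if and only if $\sigma$ is perfect. In that case $u_v^\sigma(X)\sim\mathrm b(\alpha_v,\gamma_v)$, where $\gamma_v=\gamma+\sum_{s\in\pa(v)}\alpha_s$.
\end{Theorem}

\section{Characterizations through neutralities}\label{sec:char}

On a complete graph with $\e=-1$, neutrality for an ordering of $V$ is the complete neutrality of Connor and Mosimann \cite{CM}. Neutrality for the one-term sequence $(v)$ says that $X_v/(1-\sum_{w\ne v}X_w)$ is independent of $X_{V-v}$. Darroch and Ratcliff \cite{DR} characterized the Dirichlet law by the latter conditions, and Fabius \cite{F} removed their density assumption. Other sufficient sets of conditions on complete graphs appear in \cite{JM,BW}. For the different model of contingency tables, sufficient families of DAGs were found in \cite{GH,MW}.

For the laws considered here, the known sufficient families on non-complete graphs are all moral DAGs of a decomposable graph \cite{DKWZ} and the leaf-rooted DAGs of a tree \cite{GSW}. Our main result identifies every family that works, on every connected graph.

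\begin{Theorem}\label{thm:main}
Let $G$ be a connected graph with at least two vertices, let $\e\in\{-1,1\}$, and let $\Sigma$ be a non-empty family of sequences. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The laws of $\Sigma$-neutral vectors with non-degenerate coordinates are exactly the laws $\mathrm D_G(\alpha,\gamma)$.
\item All sequences in $\Sigma$ are perfect and $\Sigma$ is irreducible.
\end{enumerate}
Moreover, if $\e=-1$ and (ii) holds, then every $\Sigma$-neutral vector is either a.s.\ constant or $G$-Dirichlet.
\end{Theorem}

The family of all one-term sequences is irreducible. If $(v)$ is removed from it, then $\{v\}$ is closed. This gives a Darroch--Ratcliff theorem for all graphs.

\begin{Corollary}\label{cor:vertex}
Let $G$ be a connected graph with at least two vertices.
\begin{enumerate}
\item A non-constant $M_G$-valued vector $X$ is $G$-Dirichlet if and only if, for every $v$, the ratio $\Delta_V(X)/\Delta_{V-v}(X)$ is independent of $X_{V-v}$.
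\item A $(0,\infty)^V$-valued vector $Y$ is $G$-inverted Dirichlet if and only if, for every $v$, the ratio $\delta_V(Y)/\delta_{V-v}(Y)$ is non-degenerate and independent of $Y_{V-v}$.
\end{enumerate}
In both statements no vertex can be omitted.
\end{Corollary}

For moral DAGs we can describe all solutions, with no assumption on the family or on degeneracy. Let $\cP$ be a non-empty family of moral DAGs with skeleton $G$. For a strongly connected component $K$ of their union, let $D$ be the set of vertices outside $K$ that are reachable from $K$ in the union, and put
\[
x^K=\Big(x_v\,\frac{P_{D\setminus\nb(v)}(x)}{P_D(x)}\Big)_{v\in K}.
\]

\begin{Theorem}\label{thm:dag}
The map $x\mapsto(x^K)_K$ is a bijection of $\Omega$ onto $\prod_K\Omega_K$. A vector $X$ is $\cP$-neutral if and only if the vectors $X^K$ are independent and each $X^K$ with $|K|\ge2$ is a.s.\ constant or has a law $\mathrm D_{G_K}(\alpha^K,\gamma^K)$.

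In particular, the non-constant $\cP$-neutral vectors are exactly those with a law $\mathrm D_G(\alpha,\gamma)$ if and only if the union of the DAGs in $\cP$ is strongly connected.
\end{Theorem}

In the count models of \cite{DKWZ}, $u_v^{\cG}$ is the parameter of the conditional law of the count at $v$ given the counts at its parents. Theorem \ref{thm:dag} therefore lists all priors under which these parameters are independent for each DAG in $\cP$.

\begin{Example}\normalfont
\begin{enumerate}
\item On a complete graph, two orderings suffice if and only if they share no proper non-empty initial set.
\item On a tree, a family of DAGs suffices if and only if every leaf is a root of one of them. So the condition of \cite{GSW} is also necessary.
\item If $V=\{1,\dots,d\}$ and $i\sim j$ for $0<|i-j|\le k$, then the natural ordering and its reverse suffice.
\item On any connected decomposable graph, one moral DAG together with the one-term sequences at its sinks is irreducible.
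\item On the cycle of length $2n\ge4$, the sequences $(1,2),(3,4),\dots,(2n-1,2n)$ are perfect and form an irreducible family.
\end{enumerate}
\end{Example}

\begin{Remark}\normalfont
For $\e=1$, non-degeneracy in Theorem \ref{thm:main} cannot be weakened to non-constancy. Join a vertex $0$ to all vertices of the path $1-2-3-4$. The family $\{(1,2,0,3,4),(4)\}$ is irreducible and its members are perfect. If $y_0=y_2y_3$, then $\delta_V(y)=(1+y_1+y_2)(1+y_3+y_4)$, so $u_{4,V}=y_4/(1+y_3)$. Hence any positive vector with $Y_0=Y_2=Y_3=Y_4=1$ is neutral for both sequences, whatever the law of $Y_1$.
\end{Remark}

We do not give a formula for the least size of an irreducible family in general. Nor do we treat the edge-weighted tree polynomials that \cite{GSW} also covers.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs from Section \ref{sec:def}}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
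1) If $s,s'\in\pa(v)$ and $s$ precedes $s'$, then $v\in T_{s'}$, so $s\in\partial T_{s'}\subset\nb(s')$. Now let $s$ be an ancestor of $v$, let $D$ be the component of $v$ in $T_s-s$, and let $c$ be the first term of $\sigma$ in $D$. Then $T_c=D$ and $s\in\partial D$. So $c$ is a child of $s$, and it is $v$ or an ancestor of $v$. Iterate.

2) Under restriction $T_v$ can only shrink, and its new boundary consists of earlier vertices adjacent to the old $T_v$. These are parents of $v$. For the second claim, the subsequence contains the parents of each of its terms $c$, and $T_c$ is the component of $c$ in $G_{V\setminus\pa(c)}$.

3) Orient each edge from its earlier end to its later end. If the ordering is perfect, this DAG is moral by 1). Conversely, in a moral DAG an induced path that starts with an arc leaving $v$ is directed. Applied to shortest paths in $T_v$, this identifies $T_v-v$ with the set of descendants. If some $s\in\partial T_v$ were not adjacent to $v$, a shortest path from $v$ to $s$ in $T_v+s$ would be directed, although $s$ precedes $v$.

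4) The argument is the one familiar from essential graphs \cite{AMP}. Let $K$ be a component of the graph of two-way edges, and suppose $s\to v$ with $s\notin K$, $v\in K$. This arc is present in every DAG. Let $\{v,k\}$ be a two-way edge. A DAG with $k\to v$ shows that $s\sim k$, and a DAG with $v\to k$ shows that the fixed orientation of this edge is $s\to k$. So $s$ is a parent of all of $K$ in every DAG. A directed cycle through distinct components would thus yield a directed cycle in each DAG, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
1) Let $n_1,\dots,n_r$ be the neighbors of $v$ in $A$ and let $A_i=A\setminus\{v,n_1,\dots,n_{i-1}\}$. Telescoping gives
\[
u_{v,A}=x_v\prod_{i=1}^r(1-u_{n_i,A_i})^{-1},\qquad
u_{v,B}=x_v\prod_{i:\,n_i\in B}(1-u_{n_i,B\cap A_i})^{-1}.
\]
All factors $(1-u)^{-1}$ exceed $1$, and the inequality follows by induction on $|A|$. Suppose that $z\notin B$ lies in the component of $v$. Take the least $i$ such that $n_i$ lies in the component of $z$ in $G_{A-v}$. That component is contained in $A_i$. So the $i$th factor is missing from the second product or, by induction, is strictly smaller there.

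2) The function $u_{v,A}$ is $x_v$ times a positive smooth function on $\Omega_{A-v}$, which settles the case $\e=1$. Let $\e=-1$ and $x_{A-v}\in\Omega_{A-v}$. Then $P_A>0$ means $u_{v,A}<1$, and by 1) this implies $P_B=P_{B-v}(1-u_{v,B})>0$ whenever $v\in B\subset A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coord}]
Let $A$ be the set left after deleting $v$ and its predecessors. Then $x_v=u_vP_A/P_{A\setminus\nb(v)}$. Remove the later terms $c$ of $\sigma$ from $A$ in order. If $c\sim v$, the ratio $P_A/P_{A\setminus\nb(v)}$ loses the factor $1+\e u_c$. If $c\not\sim v$, then $v\notin\partial T_c$, so $T_c$ avoids $\nb(v)$, and numerator and denominator lose the same factor. This proves \eqref{eq:x}.

Since $C=\pa(v)$ is a clique, $P_{V\setminus C}=P_V(1-\e\sum_{s\in C}m_s)$. Also $u_v=u_{v,V\setminus C}$, so $p_v=x_vP_{V\setminus\onb(v)}/P_{V\setminus C}$. Multiplying gives \eqref{eq:m}.
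\end{proof}

\subsection{Proofs from Section \ref{sec:laws}}

The passage from $x_\sigma$ to $(u_v)_{v\in\sigma}$ is triangular, and $\prod dx_v/x_v=\prod du_v/u_v$. For perfect $\sigma$ and fixed $x_R$, formulas \eqref{eq:P} and \eqref{eq:x} therefore give
\begin{equation}\label{eq:change}
x_\sigma^{\alpha-1}P_V^\gamma\,dx_\sigma=P_R^\gamma\prod_{v\in\sigma}\rho_v^{\alpha_v}\,u_v^{\alpha_v-1}(1+\e u_v)^{\gamma_v}\,du_v .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:int}]
For $\e=-1$ use \eqref{eq:change} with $\sigma=(v)$. The integral in $u_v$ is finite exactly when $\alpha_v,\beta>0$. Since $\rho_v\le1$, sufficiency follows by induction on the number of vertices. For $\e=1$ it is clearly necessary that $\beta>0$. In the variables $\xi=\log x$ the integrand is comparable to $\exp(\alpha\cdot\xi-\beta\max_I\sum_{i\in I}\xi_i)$. This is integrable exactly when the exponent is negative for all $\xi\ne0$, which is the stated condition.
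\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
For perfect $\sigma$ the claims follow from \eqref{eq:change}. Otherwise, let $v$ be the first term with $\partial T_v\not\subset\nb(v)$. The terms before it form a perfect sequence $\tau$; put $A=R_\tau$. By \eqref{eq:change}, the density of $X_A$ is proportional to $x_A^{\alpha-1}P_A^\gamma\prod_{s\in\tau}(P_A/P_{A\setminus\nb(s)})^{\alpha_s}$. So the conditional density of $u=u_{v,A}(X)$ given $X_{A-v}$ is proportional to
\[
u^{\alpha_v-1}(1+\e u)^{\gamma+\sum_{s\in\tau}\alpha_s}\prod_{s\in\tau,\ s\not\sim v}(1+\e\kappa_su)^{-\alpha_s},\qquad \kappa_s=\frac{u_{v,A\setminus\nb(s)}}{u_{v,A}}.
\]
Each $\kappa_s$ is a positive function of $x_{A-v}$ and tends to $1$ as $x_{A-v}\to0$. If $X$ were $\sigma$-neutral, the last product would not depend on $x_{A-v}$. Comparing poles of its logarithmic derivative in $u$, we would get $\kappa_s\equiv1$ for all these $s$. But for $s\in\partial T_v\setminus\nb(v)$, Lemma \ref{lem:mono} gives $\kappa_s<1$ when $\e=-1$. For $\e=1$, $\kappa_s$ is the same rational function evaluated at $-x$, so again $\kappa_s\not\equiv1$.
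\end{proof}

\subsection{Auxiliary results for Section \ref{sec:char}}

For distinct $a,b\in A$ put $y=u_{a,A-b}$ and $y'=u_{b,A-a}$. As $P_A$ is affine in each variable,
\begin{equation}\label{eq:pair}
P_A=P_{A-a-b}\,(1+\e y+\e y'+\theta yy'),\qquad u_{a,A}=y\,\frac{1+\e\theta y'}{1+\e y'} .
\end{equation}
Here $\theta=\theta^A_{ab}=\theta^A_{ba}\ge0$ depends only on $x_{A-a-b}$, and $\theta=0$ if $a\sim b$. Thus $u_{a,A}$ is constant in $x_b$ if $\theta=1$, and is a non-constant M\"obius function of $x_b$ otherwise. If $\e=-1$ and $G_A$ is connected, then $\theta<1$ by Lemma \ref{lem:mono}.

The first lemma is known. It is contained in the bivariate characterizations of \cite[Section 1.1]{GSW}, which are deduced there from \cite{KLPW}. We include a short proof, using transforms of the kind introduced in \cite{KLPW}.

\begin{Lemma}\label{lem:two}
Let $\theta\ge0$, $\theta\neq1$. Suppose that $Y$, $Y'$,
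\[
U=Y\,\frac{1+\e\theta Y'}{1+\e Y'}\qquad\text{and}\qquad U'=Y'\,\frac{1+\e\theta Y}{1+\e Y}
\]
are $J$-valued, that $U$ is independent of $Y'$, that $U'$ is independent of $Y$, and that $U,U'$ are non-degenerate. Then $U\sim\mathrm b(a,\gamma)$ and $U'\sim\mathrm b(a',\gamma)$ with a common $\gamma$.
\end{Lemma}

\begin{proof}
Let $S=1+\e Y+\e Y'+\theta YY'=(1+\e U)(1+\e Y')$, and define
\begin{gather*}
F(s,s',t)=\mathbb E\,Y^sY'^{s'}S^{-t},\qquad f(s,t)=\mathbb E\,U^s(1+\e U)^{-t},\\
\psi(s,t)=\frac{f(s+1,t+1)}{f(s,t)},\qquad D(s,t)=\psi(s+1,t)-\psi(s,t).
\end{gather*}
Define $\psi',D'$ in the same way from $U'$, with arguments $(s',t)$. We work on the convex set $\{s,s'>0,\ \e t>s+s'+c\}$, with $c$ so large that all functions below are finite and real-analytic there.

The number $\psi(s,t)$ is the mean of $M=U/(1+\e U)$ under a tilted law of $U$. Since $M$ increases with $U$, which is non-degenerate, $D>0$. Also $f(s,t+1)=(1-\e\psi(s,t))f(s,t)$. Computing $f(s+1,t+2)/f(s,t)$ in two ways gives
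\begin{equation}\label{eq:psi}
\psi(s,t+1)=\psi(s,t)\big(1-\e D(s,t+1)\big),
\end{equation}
and likewise for $\psi'$.

Write $F_{ij}=F(s+i,s'+j,t+1)$ and $M'=U'/(1+\e U')$, so that $M=(Y+\e\theta YY')/S$ and $M'=(Y'+\e\theta YY')/S$. The weight $Y^sY'^{s'}S^{-t}$ is $U^s(1+\e U)^{-t}$ times a function of $Y'$. By independence, inserting $M$ into the expectation $F$ multiplies it by $\psi$. Similarly, inserting $M'$ multiplies it by $\psi'$. Hence
\begin{equation}\label{eq:lin}
\psi F=F_{10}+\e\theta F_{11},\quad \psi'F=F_{01}+\e\theta F_{11},\quad F=F_{00}+\e F_{10}+\e F_{01}+\theta F_{11}.
\end{equation}
Expanding $M'$ and then using \eqref{eq:lin} and \eqref{eq:psi}, we get
\begin{align*}
\mathbb E\,MM'Y^sY'^{s'}S^{-t}&=\psi(s,t+1)F_{01}+\e\theta\,\psi(s+1,t+1)F_{11}\\
&=\psi\psi'F-\e D(s,t+1)\,(\psi\psi'F-\theta F_{11}).
\end{align*}
By symmetry, $\big(D(s,t+1)-D'(s',t+1)\big)(\psi\psi'F-\theta F_{11})=0$. By analyticity, one factor vanishes identically.

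Suppose the second factor vanishes. Then $\theta>0$, and \eqref{eq:lin} gives
\[
\frac{F_{10}}{F_{00}}=\frac{\psi}{1-\e\psi},\qquad \frac{F_{11}}{F_{01}}=\frac{\psi}{\theta(1-\e\psi)}.
\]
The first identity with $s'+1$ in place of $s'$ then forces $\theta=1$, a contradiction.

So, after enlarging $c$, we have $D(s,t)=D'(s',t)=d(t)$. Subtracting \eqref{eq:psi} at $s+1$ and at $s$ gives $d(t+1)=d(t)(1-\e d(t+1))$. Hence $1/d(t+1)=1/d(t)+\e$, and $\psi/d$ and $\psi'/d$ are $1$-periodic in $t$. Fix $(s,s',t_0)$ in the domain. For $t=t_0+\e n$, $n=0,1,\dots$, we obtain
\[
\psi(s,t)=\frac{a+s}{\e(t-\gamma)},\qquad\psi'(s',t)=\frac{a'+s'}{\e(t-\gamma)}
\]
with constants $a,a',\gamma$. The inequalities $d,\psi,1-\e\psi>0$ ensure that the law $\mathrm b(a+s,\gamma-t_0)$ exists. The values $\psi(s,t)$ determine all moments of $(1+\e U)^{-\e}\in(0,1)$ under the law of $U$ tilted by $u^s(1+\e u)^{-t_0}$. They agree with the beta integrals for $\mathrm b(a+s,\gamma-t_0)$. Removing the tilt gives $U\sim\mathrm b(a,\gamma)$, and the same argument applies to $U'$.
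\end{proof}

Fix $\gamma$ and an $\Omega$-valued random vector $X$. Call a vertex $a$ \emph{regular} if $u_{a,V}(X)$ is independent of $X_{V-a}$ and has law $\mathrm b(\alpha_a,\gamma)$ for some $\alpha_a$. Equivalently, the conditional density of $X_a$ given $X_{V-a}$ is proportional to $x_a^{\alpha_a-1}P_V^\gamma\mathbf 1_\Omega$.

\begin{Lemma}\label{lem:gibbs}
If $Z$ consists of regular vertices and $W=V\setminus Z$, then the law of $X$ is
\[
\mathbf 1_\Omega(x)\,x_Z^{\alpha-1}P_V(x)^\gamma\,dx_Z\,\mu(dx_W)
\]
for a locally finite measure $\mu$ on $\Omega_W$ (a constant if $W=\emptyset$).
\end{Lemma}

\begin{proof}
Divide the law of $X$ by $x_Z^{\alpha-1}P_V^\gamma$ to get a locally finite measure $\nu$ on $\Omega$. For each $a\in Z$ it has the form $\mathbf 1_\Omega\,dx_a\,\nu_a(dx_{V-a})$. By Lemma \ref{lem:mono}, $\Omega$ is the union of the boxes $Q=\prod_v(0,b_v)$, $b\in\Omega$. On each box $\nu$ is locally invariant under translations in the $Z$-directions, so it equals $dx_Z\,\mu_Q(dx_W)$. Any two such boxes meet in a non-empty box, so the measures $\mu_Q$ agree on overlaps.
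\end{proof}

For a perfect sequence $\sigma$, $v\in\sigma$ and $k\in V$, put $g_v^k=x_k\,\partial\log u_v/\partial x_k$. We say that $v$ \emph{senses} $k$ if $\mathbb P(g_v^k(X)\ne0)>0$. Clearly $g_v^v=1$, and $g_v^k=0$ for $k\notin T_v$. For $k\in T_v-v$, \eqref{eq:pair} shows that $g_v^k\neq0$ exactly when $\theta^{T_v}_{vk}\ne1$. In particular, $g_v^k$ never vanishes if $k\in T_v$ is adjacent to $v$. If $\e=-1$, then $g_v^k>0$ for all $k\in T_v$.

Differentiating the logarithm of \eqref{eq:x} gives
\begin{equation}\label{eq:g}
g_v^k=h_v^k(x_R)-\e\sum_{c\in\ch(v)}p_c\,g_c^k,\qquad h_v^k=\mathbf 1_{\{v=k\}}-x_k\frac{\partial\log\rho_v}{\partial x_k}.
\end{equation}
By backward induction, $g_v^k$ is a function of $x_R$ and of the coordinates that come after $v$.

\begin{Lemma}\label{lem:anc}
Let $\sigma$ be perfect. If $\e=1$, assume that $X_R$ and the non-root coordinates of $X$ are independent, and that these coordinates are non-degenerate. If a term of $\sigma$ senses $k$, then so do all its ancestors.
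\end{Lemma}

\begin{proof}
For $\e=-1$ this holds because $T_v\subset T_s$ when $s$ is an ancestor of $v$. Let $\e=1$. By Lemma \ref{lem:graph} it suffices to show that $v$ senses $k$ if one of its children does. Let $c$ be the first such child. By \eqref{eq:g}, a.s.\ $g_v^k=H-p_cg_c^k$, where $H$ and $g_c^k$ are functions of $X_R$ and of the coordinates after $c$. The variable $p_c$ is non-degenerate and independent of $(H,g_c^k)$. So $g_v^k\ne0$ with positive probability.
\end{proof}

The next lemma spreads regularity along a sequence.

\begin{Lemma}\label{lem:spread}
Let $\sigma$ be perfect and let $X$ be $\sigma$-neutral. If all ancestors of $v\in\sigma$ are regular and $v$ senses a regular vertex $a\ne v$, then $v$ is regular.
\end{Lemma}

\begin{proof}
Replace $\sigma$ by the subsequence formed by $v$ and its ancestors. It is perfect and its coordinates are unchanged, by Lemma \ref{lem:graph}. The vector $X$ remains neutral: children of dropped terms are dropped, so by \eqref{eq:x} each dropped $x_c$ is a function of $x_R$ and of dropped coordinates. Now $\sigma=(\tau,v)$, all terms of $\tau$ are regular, and $a\in R$ because $a\in T_v-v$.

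Apply Lemma \ref{lem:gibbs} with $Z=\tau+a$. Disintegrate $\mu=\mu_\xi(dx_v)\,\mu'(d\xi)$, where $\xi=x_{R-a}$. We have $u_v=\lambda x_v$ with $\lambda=1/\rho_v(x_R)$. Let $\mu_\xi^\lambda$ be the image of $\mu_\xi$ under multiplication by $\lambda$. As in \eqref{eq:change}, the law of $((u_c)_{c\in\sigma},X_R)$ on $J^\sigma\times\Omega_R$ is
\[
h(x_R)\Big(\prod_{s\in\tau}u_s^{\alpha_s-1}(1+\e u_s)^{\gamma_s}du_s\Big)(1+\e u_v)^{\gamma_v}\mu_\xi^\lambda(du_v)\,dx_a\,\mu'(d\xi),\qquad h>0 .
\]
Let $\eta$ be the law of $u_v(X)$ divided by $(1+\e u)^{\gamma_v}$. Since $u_v(X)$ is independent of $X_R$, for almost every value of $X_R$ the restriction of $\mu_\xi^\lambda$ to $J$ is a positive multiple of $\eta$.

Given $X_{R-a}=\xi$, the variable $X_a$ has a density. For a set of $\xi$ of positive probability, $\lambda$ is a non-constant M\"obius function of $x_a$, because $v$ senses $a$. So there is a single $\xi$ for which the proportionality holds for all $\lambda$ in a set $\Lambda$ of positive Lebesgue measure. For $r$ a ratio of two elements of $\Lambda$, it follows that
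\[
\eta(rB)=C(r)\,\eta(B)\qquad\text{for all Borel sets $B$ with } B,rB\subset J .
\]
By Steinhaus' theorem this covers all $r$ near $1$. Thus $\int\phi(u/r)\,\eta(du)=C(r)\int\phi\,d\eta$ for each test function $\phi$ on $J$ and $r$ close to $1$. In particular $C$ is smooth near $1$. Differentiating at $r=1$ gives $(u\eta)'=\alpha_v\eta$ in the sense of distributions, where $\alpha_v:=C'(1)$. Hence $\eta$ is a multiple of $u^{\alpha_v-1}du$.

Given $X_R$, the coordinates of $\sigma$ are therefore independent with laws $\mathrm b(\alpha_c,\gamma_c)$. By \eqref{eq:change}, the conditional density of $X_\sigma$ given $X_R$ is proportional to $x_\sigma^{\alpha-1}P_V^\gamma\mathbf 1_\Omega$. So $v$ is regular.
\end{proof}

It remains to find a vertex to which Lemma \ref{lem:spread} applies. For $\e=1$ this takes some work, since $\theta$ can equal $1$ on a hypersurface.

\begin{Lemma}\label{lem:find}
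Let $\Sigma$ be an irreducible family of perfect sequences. Let $X$ be $\Sigma$-neutral, with non-degenerate coordinates if $\e=1$. Let $Z$ be a non-empty proper subset of $V$ which is a singleton or consists of regular vertices. Then, in some sequence of $\Sigma$, a vertex outside $Z$ senses a vertex of $Z$.
\end{Lemma}

\begin{proof}
The set $W=V\setminus Z$ is not closed, so $T^\sigma_{v_0}$ meets $Z$ for some $\sigma\in\Sigma$ and $v_0\in\sigma\cap W$. For $\e=-1$ this finishes the proof. Let $\e=1$ and suppose the conclusion fails. Then, for all $\tau\in\Sigma$ and $v\in\tau\cap W$, a.s.
\begin{equation}\label{eq:free}
z\mapsto u_v^\tau(X_W,z)\quad\text{is constant on }[0,\infty)^Z.
\end{equation}
For a singleton $Z$ this follows from \eqref{eq:pair}. Otherwise $X_Z$ has a conditional density given $X_W$, by Lemma \ref{lem:gibbs}, and a rational function whose gradient vanishes on a set of positive measure is constant.

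Let $K$ be the component of $v_0$ in $G_W$, and let $v_1$ be the first term of $\sigma$ in $K$. The connected set $T^\sigma_{v_1}$ contains $K$ and meets $Z$. So it contains some $a\in\partial K\subset Z$. Put $H=G_{K+a}$. For $\tau\in\Sigma$ meeting $K$, the restriction $\tau_H$ is perfect in $H$, and a.s.
\begin{equation}\label{eq:restr}
u_v^{\tau_H}(X_K,x_a)=u_v^\tau(X)\qquad\text{for all }x_a>0\text{ and }v\in\tau\cap K.
\end{equation}
To see this, set $x_{Z-a}=0$ in \eqref{eq:free}. The other components of $G_W$ are then joined to $K$ only through $a$, so their sole effect on $u_v^\tau$ is to multiply $x_a$ by a positive factor.

The vertex $a$ cannot occur in $\tau$ after the first term $v$ of $\tau$ in $K$. Otherwise $v$ would be an ancestor of $a$, and would sense $a$ by Lemma \ref{lem:anc}. So either $a$ is the root of $\tau_H$ (type I) or $a\notin\tau$ (type II). The sequence $\sigma$ is of type II, since $a\in T^\sigma_{v_1}$. Define
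\[
K_0=\{k\in K:\ \theta^{K+a}_{ak}(X)=1\text{ a.s.}\}.
\]

Let $\tau$ be of type II and $k\in\tau\cap K$. By \eqref{eq:m} applied in $H$, $u_{k,K+a}$ is a function of the coordinates of $\tau_H$. By \eqref{eq:restr} it does not depend on $x_a$. Hence $\tau\cap K\subset K_0$.

Let $\tau$ be of type I. By \eqref{eq:restr}, Lemma \ref{lem:anc} applies to $\tau_H$ and the vector $(X_K,1)$. A vertex $k\in K$ that belongs to $\tau_H$, or is adjacent to it, is sensed by some term of $\tau_H$, and hence by the root $a$. So $k\notin K_0$.

Every vertex lies in some sequence of $\Sigma$, since no singleton is closed. Thus a vertex of $K\setminus K_0$ lies in a sequence of type I, and its neighbors in $K$ also belong to $K\setminus K_0$. The neighbors of $a$ in $K$ are not in $K_0$, and $K$ is connected. So $K_0=\emptyset$, which contradicts $v_1\in\sigma\cap K\subset K_0$.
\end{proof}

\subsection{Proofs from Section \ref{sec:char}}

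\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{(i) implies (ii).} The sequences are perfect by Theorem \ref{thm:direct}. Suppose that $W$ is closed and $\emptyset\ne W\ne V$. Since $T_v^\sigma\subset W$ for $v\in\sigma\cap W$, we have
\[
P_W=P_{W\cap R_\sigma}\prod_{v\in\sigma\cap W}(1+\e u_v^\sigma),\qquad\sigma\in\Sigma .
\]
Multiply a density of $\mathrm D_G(\alpha,\gamma)$ by the bounded function $P_W^{-\e}$ and normalize. By \eqref{eq:change}, the new law is $\Sigma$-neutral with non-degenerate coordinates. If it were $\mathrm D_G(\alpha',\gamma')$, the behavior at $0$ would give $\alpha'=\alpha$. The dependence on a variable outside $W$ would give $\gamma'=\gamma$, and then $P_W$ would be constant. So (i) fails.

\emph{(ii) implies (i).} One inclusion is Theorem \ref{thm:direct}. Let $X$ be $\Sigma$-neutral with non-degenerate coordinates, and let $a$ be a root. By Lemma \ref{lem:find} with $Z=\{a\}$, some $v\ne a$ senses $a$ in a sequence $\sigma\in\Sigma$. The root $b$ of $\sigma$ differs from $a$, because $a\in T_v-v$, and it senses $a$ by Lemma \ref{lem:anc}. Thus $\theta^V_{ab}(X)\ne1$ with positive probability.

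Since $a$ and $b$ are roots, $u_{a,V}(X)$ is independent of $X_{V-a}$ and $u_{b,V}(X)$ is independent of $X_{V-b}$. Condition on a typical value of $X_{V-a-b}$ with $\theta^V_{ab}\ne1$. This does not change the laws of the two root coordinates, and by \eqref{eq:pair} Lemma \ref{lem:two} applies to them. So $a$ and $b$ are regular for some $\gamma$, which we now fix.

Let $Z$ be the set of all regular vertices, and suppose $Z\ne V$. By Lemma \ref{lem:find}, in some sequence a vertex $v'\notin Z$ senses a vertex $a'\in Z$. Let $v$ be the first vertex outside $Z$ among $v'$ and its ancestors. All ancestors of $v$ are regular, and $v$ senses $a'$ by Lemma \ref{lem:anc}. Then $v$ is regular by Lemma \ref{lem:spread}, a contradiction. Hence $Z=V$, and Lemma \ref{lem:gibbs} gives $X\sim\mathrm D_G(\alpha,\gamma)$.

\emph{The last assertion.} For $\e=-1$ the preceding argument used non-degeneracy only for the root coordinates, that is, for $m_a(X)$ and $m_b(X)$. Let $W$ be the set of $k$ for which $m_k(X)$ is non-degenerate. We show that $W$ is closed. For $\sigma\in\Sigma$, differentiating the logarithm of \eqref{eq:P} gives
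\[
m_k=-x_k\frac{\partial\log P_R}{\partial x_k}+\sum_{c\in\sigma}p_c\,g_c^k .
\]
Fix $v\in\sigma$ and vary $p_v$, keeping $x_R$ and the other coordinates fixed. By \eqref{eq:g} and backward induction, each $g_c^k$ is non-decreasing, and $g_v^k$ is constant. Thus $m_k$ is strictly increasing in $p_v$ if $k\in T_v$. If moreover $k\notin W$, independence forces $p_v(X)$ to be constant. The same holds for all ancestors of $v$, so $v\notin W$ by \eqref{eq:m}. Hence $W$ is closed.

If $W=V$, then $X$ is $G$-Dirichlet. If $W=\emptyset$, then $X$ is constant, because $x\mapsto m(x)$ is injective. Indeed, by \cite[Section 2]{SS}, the Taylor series $-\log\Delta_V(x)=\sum_nc_nx^n$ has non-negative coefficients and converges on $M_G$. Its linear coefficients equal $1$, so for $x\ne\tilde x$,
\[
\sum_k\big(m_k(x)-m_k(\tilde x)\big)\log\frac{x_k}{\tilde x_k}=\sum_nc_n(x^n-\tilde x^n)\log\frac{x^n}{\tilde x^n}>0.\qedhere
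\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dag}]
Fix $K$ and $\cG\in\cP$. No arc leaves $D$, so $\cG$ has a topological ordering with $D$ at the end. Apply \eqref{eq:x} to its initial segment $V\setminus D$. The children of $v\in K$ in this segment lie in $K$, so
\[
x_v^K=u_v^{\cG}\prod_{c\in\ch(v)\cap K}(1+\e u_c^{\cG}),\qquad v\in K.
\]
By \eqref{eq:x} for the induced DAG $\cG_K$, this says that $x^K$ is the point of $\Omega_K$ with $\cG_K$-coordinates $(u_v^{\cG})_{v\in K}$. The bijection follows. It also follows that $X$ is $\cP$-neutral if and only if the $X^K$ are independent and each $X^K$ is neutral for all $\cG_K$, $\cG\in\cP$. The union of the $\cG_K$ is strongly connected. By Theorem \ref{thm:main}, it remains to prove the following: if the union of $\cP$ is strongly connected and $X$ is $\cP$-neutral, then either all coordinates of all its DAGs are degenerate or none is.

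By \eqref{eq:m} and \eqref{eq:x}, $m_v(X)=p_vq$ and $X_v=u_vq'$, where $q>0$ depends on earlier coordinates and $q'>0$ on later ones. If $u_v$ is degenerate, then $m_v(X)$ and $X_v$ are independent. If it is not, then bounded strictly increasing functions of $m_v(X)$ and $X_v$ have positive covariance, as one sees by conditioning on $u_v$. So the set $V_0$ of vertices with degenerate coordinate is the same for all DAGs in $\cP$. Put $V_1=V\setminus V_0$. The random variables $1$ and $m_v(X)$, $v\in V_1$, are linearly independent, since a relation would express the last $p_v$ involved through earlier coordinates.

Let $k\in V_0$ and $v\in V_1$ be adjacent. In any $\cG\in\cP$, repeated use of \eqref{eq:m} writes $m_k(X)$ as an affine combination of the $m_w(X)$, $w\in V_1$. The coefficient of $m_v(X)$ is
\[
\sum_{\substack{v\to c_1\to\dots\to c_r=k\\ c_1,\dots,c_r\in V_0}}\ \prod_{i=1}^r(-\e p_{c_i}).
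\]
By linear independence it does not depend on $\cG$. If $k\to v$, the sum is empty. If $v\to k$, then unfolding \eqref{eq:g} shows that the sum is $g_v^k$ for the moral DAG $\cG_{V_0+v}$, at a point whose coordinates on $V_0$ are the given constants. This is non-zero because $k\sim v$. So every edge between $V_0$ and $V_1$ has the same orientation in all DAGs of $\cP$. By Lemma \ref{lem:graph} 4), $V_0=\emptyset$ or $V_0=V$.

This proves the classification, and the ``if'' part of the last assertion. The ``only if'' part follows from Theorem \ref{thm:main} and Lemma \ref{lem:graph} 3).
\end{proof}

\end{document}
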